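\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On a zero speed sensitive cellular automaton\\ made of one-bit adders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressaud and Tisseur proved that there is a sensitive cellular automaton with an invariant measure $\mu$ of positive shift entropy for which the automaton is $\mu$-expansive, although its average Lyapunov exponents and its entropy vanish. We give a short and self-contained proof of this theorem. The local rule of our automaton is the addition of three bits. A single recursion for the number of carries sent by a cell gives both the sensitivity and the zero speed. It also shows that the average distance covered by perturbations in time $n$ is at most $2\log_2 n+3$.
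\end{abstract}

\section{Introduction}

A one-dimensional cellular automaton updates all the letters of a bi-infinite sequence by the same local rule. It is sensitive when every configuration has arbitrarily remote perturbations which are eventually felt near the origin. K\r{u}rka \cite{Ku} showed that this is the case exactly when there is no equicontinuous point. Gilman \cite{Gi} introduced a measurable counterpart, $\mu$-expansiveness, which asks that any given history of a central window have probability zero.

Neither property says how fast perturbations travel. This is the purpose of the Lyapunov exponents of Shereshevsky \cite{Sh}, and of the average exponents $I^\pm_\mu$ of Tisseur \cite{Ti} which we use here. Bressaud and Tisseur \cite[Theorem 1]{BT} discovered that the average exponents can vanish for a sensitive and $\mu$-expansive automaton. Later, examples whose pointwise exponents vanish everywhere were built by Hochman \cite{Hoc}, on a subshift and through a hierarchy of simulations, and by Hotanen \cite{Hot}, from aperiodic Turing machines.

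We prove the theorem of Bressaud and Tisseur with the following automaton. The alphabet is $A=\{0,1\}^3$. A letter $x_i=(a_i,b_i,c_i)$ consists of an \emph{increment}, a \emph{bit} and a \emph{carry}, and
\begin{equation}\label{rule}
F(x)_i=(a_i,b_i',c_i'),\qquad\mbox{where}\qquad b_i'+2c_i'=a_i+b_i+c_{i-1}.
\end{equation}

\begin{thm}\label{main}
The cellular automaton $F$ is sensitive on $A^\ZZ$. It has a $(\sigma,F)$-invariant probability measure $\mu$ such that $h_\mu(\sigma)>0$ and $I_\mu^+=I_\mu^-=0$, which implies $h_\mu(F)=0$. Moreover, $F$ is $\mu$-expansive.
\end{thm}

The mechanism is that a cell sends out one carry for every two units it receives.

$\bullet$ The frequency of the carries sent by cell $0$ is therefore the real number with binary expansion $0.a_0a_{-1}a_{-2}\dots$ The history of this one cell thus reveals increments located arbitrarily far away. This gives sensitivity and $\mu$-expansiveness.

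$\bullet$ A perturbation changes by at most $t$ the number of carries which a cell sends in $t$ steps. If the bits are random, each further cell halves this discrepancy on average. Being an integer, the discrepancy has most likely disappeared after $O(\log t)$ cells. This gives zero speed.

Three ideas come from \cite{BT}: to chain counters in a frozen environment, to read the environment from the frequency of the overflows, and to take a Ces\`aro limit under which the counters stay uniformly distributed. In \cite{BT} the counters have unbounded lengths, and the slowness comes from finding an exceptionally long one. That proof passes through a factor on a countable alphabet, a tower construction for the measure, and a separate study of the configurations which do not split into counters. Here every counter is a single cell and the halving argument replaces the search for a long counter, so none of these steps is needed. The circuit (\ref{rule}) is itself classical: with finitely many cells it is the pipelined phase accumulator of digital frequency synthesis (see \cite{BB}). We use no result from these papers, only textbook facts about entropy and invariant measures.

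\section{Definitions and notations}

\subsection{Symbolic systems and cellular automata}

Let $A$ be a finite alphabet. For $x\in A^\ZZ$ we write $x(i,j)=x_i\dots x_j$. We use the distance $d(x,y)=2^{-\min\{|i|\,:\,x_i\ne y_i\}}$, so that $d(x,y)\le 1/2$ if and only if $x_0=y_0$. The shift is given by $\sigma(x)_i=x_{i+1}$. A \emph{cellular automaton} is a map $F:A^\ZZ\to A^\ZZ$ of the form $F(x)_i=f(x_{i-r},\dots,x_{i+r})$. We call it \emph{one-sided} if $F(x)_i$ depends only on $x(i-r,i)$.

All measures are Borel probability measures, and $\EE$ denotes the integral with respect to $\mu$. We write $H_\mu$ for the entropy of a finite partition or of a function taking finitely many values, and $h_\mu$ for the entropy of a transformation. Recall that $h_\mu(F)=\lim_k h_\mu(F,\xi_k)$ for every increasing sequence of finite partitions $\xi_k$ which generates the Borel $\sigma$-algebra \cite[Chapter 4]{Wa}.

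\subsection{Sensitivity and expansiveness}

\begin{defi}
The automaton $F$ is \emph{sensitive} if, for some $\epsilon>0$, every neighbourhood of every $x\in A^\ZZ$ contains a point $y$ such that $d(F^t(x),F^t(y))\ge\epsilon$ for some $t\ge0$.
\end{defi}

\begin{defi}
The automaton $F$ is \emph{$\mu$-expansive} if, for some $\epsilon>0$ and every $x\in A^\ZZ$,
\[
\mu\bigl(\{y:\ d(F^t(x),F^t(y))\le\epsilon\ \mbox{ for all } t\ge0\}\bigr)=0 .
\]
\end{defi}

\subsection{Lyapunov exponents}

Let $W_s^+(x)$ be the set of all $y\in A^\ZZ$ which agree with $x$ on $[s,\infty)$, and $W_s^-(x)$ the set of those which agree with $x$ on $(-\infty,s]$. For $n\ge1$ put
\begin{align*}
I_n^+(x)&=\min\{s\ge0:\ F^t(W^+_{-s}(x))\subset W_0^+(F^t(x))\ \mbox{ for } 1\le t\le n\},\\
I_n^-(x)&=\min\{s\ge0:\ F^t(W^-_{s}(x))\subset W_0^-(F^t(x))\ \mbox{ for } 1\le t\le n\}.
\end{align*}
These functions are at most $rn$ and depend on finitely many coordinates of $x$. If $F$ is one-sided, then $I_n^-$ is identically zero.

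\begin{defi}
The \emph{average Lyapunov exponents} of $F$ for a shift-invariant measure $\mu$ are
\[
I^\pm_\mu=\liminf_{n\to\infty}\frac{I^\pm_{n,\mu}}{n},\qquad\mbox{where}\quad I^\pm_{n,\mu}=\EE[I_n^\pm].
\]
\end{defi}

\section{Lyapunov exponents and entropy}

The next bound is a variant of the inequalities of \cite{Sh,Ti}. Its constant is crude, but it requires no ergodicity.

\begin{pro}\label{entropy}
If $F$ is a one-sided cellular automaton and $\mu$ is $(\sigma,F)$-invariant, then $h_\mu(F)\le \log(2|A|)\,I_\mu^+$.
\end{pro}

\paragraph{Proof}
Fix $q\ge0$, let $\xi$ be the partition according to $x(0,q)$, and consider the word $w_n(x)=x(-I_n^+(x),q)$. Suppose that $w_n(y)=w_n(x)$. The configuration $z$ equal to $y$ on $(-\infty,q]$ and to $x$ on $(q,\infty)$ agrees with $x$ on $[-I_n^+(x),\infty)$. Since $F$ is one-sided, we get
\[
F^t(y)(0,q)=F^t(z)(0,q)=F^t(x)(0,q)\qquad(0\le t\le n).
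\]
The weights $(2|A|)^{-|w|}$ of the nonempty words $w$ add up to $1$, so by Gibbs' inequality
\[
H_\mu\Bigl(\bigvee_{t=0}^{n}F^{-t}\xi\Bigr)\le H_\mu(w_n)\le \log(2|A|)\,\EE|w_n|=\log(2|A|)\,(I^+_{n,\mu}+q+1).
\]
Dividing by $n$ gives $h_\mu(F,\xi)\le\log(2|A|)\,I_\mu^+$. By shift invariance the same bound holds for the partitions according to $x(-k,k)$, which increase to the Borel $\sigma$-algebra.
\hfill$\Box$

\section{The cellular automaton}

From now on $F$ is the one-sided automaton (\ref{rule}), illustrated in Figure \ref{fig}. The increments never change. We write $F^t(x)_i=(a_i,b_i^t,c_i^t)$ and count the carries produced by cell $i$ in $t$ steps:
\[
N_i^t(x)=c_i^1+\dots+c_i^t,\qquad N_i^0(x)=0.
\]
This integer lies between $0$ and $t$, and depends only on $(x_j)_{j\le i}$.

\begin{figure}[ht]
\[
\begin{array}{l|ccccccccccc}
t&0&1&2&3&4&5&6&7&8&9&10\\ \hline
i=-2,\ a_i=1&0&1&2&1&2&1&2&1&2&1&2\\
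i=-1,\ a_i=0&0&0&0&1&1&2&0&1&1&2&0\\
i=0,\ \ \ \,a_i=1&0&1&2&1&2&1&3&2&1&2&2
\end{array}
\]
\caption{The values $b_i^t+2c_i^t$ in three cells, when all the cells to their left are $(0,0,0)$. From time $2$ on, cell $0$ produces five carries every eight steps, and $5/8$ is $0.101$ in binary.}
\label{fig}
\end{figure}

\begin{lem}\label{count}
For all $x\in A^\ZZ$, $i\in\ZZ$ and $t\ge1$,
\begin{equation}\label{rec}
N_i^t=\left\lfloor\frac{b_i+ta_i+c_{i-1}+N_{i-1}^{t-1}}{2}\right\rfloor .
\end{equation}
\end{lem}

\paragraph{Proof}
Summing the rule $b_i^k+2c_i^k=a_i+b_i^{k-1}+c_{i-1}^{k-1}$ over $1\le k\le t$ gives $b_i^t+2N_i^t=b_i+ta_i+c_{i-1}+N_{i-1}^{t-1}$, and $b_i^t$ is $0$ or $1$.
\hfill$\Box$

\section{Sensitivity}

\begin{pro}\label{sens}
The automaton $F$ is sensitive. It is $\mu$-expansive for every measure $\mu$ under which the increments $a_i$ are independent and uniform on $\{0,1\}$.
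\end{pro}

\paragraph{Proof}
Let $\rho_i(x)=\limsup_{t\to\infty} N_i^t(x)/t\in[0,1]$. By (\ref{rec}) we have $\rho_i=(a_i+\rho_{i-1})/2$, and iterating gives
\[
\rho_0(x)=\sum_{k\ge0}2^{-k-1}a_{-k}.
\]
If $d(F^t(x),F^t(y))\le1/2$ for all $t\ge0$, then cell $0$ has the same history in $x$ and in $y$, so $\rho_0(x)=\rho_0(y)$. Changing a single increment $a_{-k}$, however large $k$ is, changes $\rho_0$. Hence $F$ is sensitive with $\epsilon=1/2$. A real number has at most two binary expansions, so $\mu(\{y:\rho_0(y)=\rho_0(x)\})=0$ for every $x$. Hence $F$ is $\mu$-expansive with $\epsilon=1/2$.
\hfill$\Box$

\section{Invariant measure}

Call a measure on $A^\ZZ$ \emph{fair} if, for every $i$, the pair $(a_i,b_i)$ is uniform on $\{0,1\}^2$ and independent of $(x_j)_{j<i}$. Under a fair measure the pairs $(a_i,b_i)$ are independent and uniform. In particular Proposition \ref{sens} applies.

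\begin{pro}\label{measure}
There is a fair $(\sigma,F)$-invariant measure $\mu$, and $h_\mu(\sigma)\ge\log4$.
\end{pro}

\paragraph{Proof}
The image of a fair measure under $F$ is fair. Indeed, once $(x_j)_{j<i}$ is given, so is $(F(x)_j)_{j<i}$, and the map
\[
(a_i,b_i)\longmapsto\bigl(a_i,\ (a_i+b_i+c_{i-1})\bmod 2\bigr)
\]
is a permutation of $\{0,1\}^2$.

Fairness also passes to averages and to weak limits. It is expressed by the linear equations $\mu(C\cap\{(a_i,b_i)=p\})=\mu(C)/4$ between measures of clopen sets, where $p\in\{0,1\}^2$ and $C$ is a cylinder on coordinates less than $i$.

The uniform Bernoulli measure $\lambda$ on $A^\ZZ$ is fair and shift-invariant. So any weak limit point $\mu$ of $\frac1n\sum_{t=0}^{n-1}\lambda\circ F^{-t}$ is fair and $(\sigma,F)$-invariant. The sequence $(a_i,b_i)_{i\in\ZZ}$ is a Bernoulli factor of $(A^\ZZ,\sigma,\mu)$ of entropy $\log4$.
\hfill$\Box$

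\section{Lyapunov exponents}

\begin{pro}\label{speed}
Let $\mu$ be a fair measure. For all integers $n\ge1$ and $s\ge1$,
\begin{equation}\label{tail}
\mu(I_n^+>s)\le n^2\,2^{-s}.
\end{equation}
Consequently $I^+_{n,\mu}\le2\log_2n+3$.
\end{pro}

\paragraph{Proof}
Fix $s$. For $i\ge-s$ and $t\ge0$, let $M_i^t(x)$ and $m_i^t(x)$ be the largest and the smallest value of $N_i^t(y)$ over all the perturbations $y\in W^+_{-s}(x)$. Both depend only on $x(-s,i)$. Their difference $D_i^t=M_i^t-m_i^t$ is an integer between $0$ and $t$.

Let $i>-s$ and $t\ge1$. All the perturbations of $x$ have the same $a_i$, $b_i$ and $c_{i-1}$, and the right side of (\ref{rec}) is nondecreasing in $N_{i-1}^{t-1}$. Hence
\[
M_i^t=\left\lfloor\frac{b_i+U}{2}\right\rfloor,\qquad m_i^t=\left\lfloor\frac{b_i+V}{2}\right\rfloor,
\]
where $U=ta_i+c_{i-1}+M_{i-1}^{t-1}$ and $V=ta_i+c_{i-1}+m_{i-1}^{t-1}$. These two integers are functions of $a_i$ and $(x_j)_{j<i}$, so by fairness $b_i$ is a uniform bit independent of them. For any integer $u$, the mean of $\lfloor u/2\rfloor$ and $\lfloor(u+1)/2\rfloor$ is $u/2$. Therefore
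\[
\EE[D_i^t]=\tfrac12\,\EE[U-V]=\tfrac12\,\EE[D_{i-1}^{t-1}].
\]
As $D_{-s}^t\le t$ and $D_i^0=0$, induction on $i$ gives $\EE[D_i^t]\le t\,2^{-(i+s)}$ for all $i\ge-s$ and $t\ge0$.

Suppose that $D_{-1}^t(x)=0$ for all $t<n$. Then every $y\in W^+_{-s}(x)$ has the same carries $c_{-1}^0,\dots,c_{-1}^{n-1}$ as $x$. These carries are the only input received by the cells of $[0,\infty)$ during the first $n$ steps, so $I_n^+(x)\le s$. Thus
\[
\mu(I_n^+>s)\le\sum_{t<n}\EE[D_{-1}^t]\le\sum_{t<n}t\,2^{1-s}\le n^2\,2^{-s}.
\]
Finally, $I^+_{n,\mu}=\sum_{s\ge0}\mu(I_n^+>s)$. The terms with $s\le\lfloor2\log_2n\rfloor$ contribute at most $2\log_2n+1$, and by (\ref{tail}) the others contribute at most $2$.
\hfill$\Box$

\paragraph{Proof of Theorem \ref{main}}
Take the measure $\mu$ of Proposition \ref{measure}, for which $h_\mu(\sigma)>0$. By Proposition \ref{sens}, $F$ is sensitive and $\mu$-expansive. We have $I_\mu^-=0$ because $F$ is one-sided, and $I_\mu^+=0$ by Proposition \ref{speed}. Proposition \ref{entropy} then gives $h_\mu(F)=0$.
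\hfill$\Box$

\begin{remark}
The order $\log n$ is exact. By (\ref{tail}) and the Borel--Cantelli lemma, almost every $x$ satisfies $I_n^+(x)\le4\log_2n$ for large $n$. Conversely, take any $x$, change its increment $a_{-k}$ with $k\ge1$, and let $t=2^{k+1}$. By (\ref{rec}), the count $N_{-k+j}^{t+j}$ changes by exactly $2^{k-j}$ in absolute value for $0\le j\le k$. Taking $j=k$ shows that $I_n^+(x)\ge k$ as soon as $n\ge2^{k+1}+k$.
\end{remark}

\section{Questions}

The automaton $F$ is not surjective, since the letter $(0,1,1)$ is never produced. So it does not settle Conjecture 2 of \cite{BT}, which concerns surjective automata and the Parry measure. Can the halving mechanism be realized by a surjective rule?

Unlike in \cite{Hoc,Hot}, the speed is not zero at every point: a carry crosses the constant configuration with letter $(0,1,0)$ at speed one. Is there a rule as short as (\ref{rule}) which is sensitive and has zero speed everywhere?

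\end{document}
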